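\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Optimal exceptional cliques]
{Optimal exceptional cliques\\ of rectangular integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $n\times m$ integer matrices is an exceptional clique if the
difference of any two distinct members has a left inverse over $\Z$.
Reduction modulo $2$ shows that it has at most $2^n$ members. Boutros,
Cascudo, Cramer, van Gent and Xing proved that this bound is attained
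when $m\le n/2$ and $n+1$ is a safe prime. We prove that it is attained
whenever $m<n$, which determines the clique number for every non-square
shape. The cliques come from orders of rank $n$ containing $2^n$ elements
such that every product of their differences generates an ideal with
cyclic quotient. The same orders give threshold black-box secret sharing
schemes for $N$ players in which a secret of $k$ group elements has shares
of $\max\{k+1,\lceil\log_2N\rceil\}$ group elements. For every non-trivial
threshold this exceeds the optimum by at most one. We also determine the
largest size of a rank-metric code over $\Z$ in all cases except that of
square matrices of full rank.
\end{abstract}

\maketitle

\section{Introduction}
Let $1\le m\le n$ be integers, and write $\Mat_{n\times m}(\Z)$ for the
group of integer matrices with $n$ rows and $m$ columns. A subset $\cC$
of this group is an \textbf{exceptional clique} if $A-B$ has a left
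inverse with integer entries for all distinct $A$, $B\in\cC$. We denote
the largest size of such a subset by $\omega(m,n)$. The first columns of
the members of $\cC$ are distinct modulo $2$, and so
\begin{equation}\label{eqn:upper}
	\omega(m,n)\;\le\;2^n.
\end{equation}
Sets with invertible differences were used by Lenstra \cite{Lenstra} to
find Euclidean number fields. Their matrix analogues arise in
zero-knowledge proofs and in secret sharing over groups of unknown order
\cite{BC}, \cite{CD}. There one wants the clique to be large and $m$ to be
close to $n$.

The known constructions trade one of these aims against the other.
Cramer and Damg{\aa}rd \cite{CD} use the matrices of multiplication by
polynomials with coefficients $0$ and $1$. These give
$\omega(m,n)\ge 2^{n-m+1}$, a bound that halves with each added column.
Boutros, Cascudo, Cramer, van Gent and Xing \cite{BCCGX} recently made a
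systematic study of exceptional cliques. They record that
\eqref{eqn:upper} is an equality for $n\le4$, they construct cliques of
$n^2$ square matrices for infinitely many $n$, and they prove the
following result for rectangular matrices.

\begin{theorem}[Boutros, Cascudo, Cramer, van Gent and Xing]
Suppose that $n+1$ and $n/2$ are both prime. Then $\omega(m,n)=2^n$ for
$1\le m\le n/2$.
\end{theorem}

As they point out, this covers infinitely many $n$ provided there are
infinitely many safe primes. We remove the condition on $n$, and we allow
every $m$ short of the square case.

\begin{thm}\label{thm:clique}
Let $1\le m<n$. Then $\omega(m,n)=2^n$. Moreover, there are matrices
$A_1,\dotsc,A_n\in\Mat_{n\times m}(\Z)$ whose $2^n$ subset sums are
distinct and form an exceptional clique.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item We do not determine $\omega(n,n)$, which is the principal question
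of \cite{BCCGX}. The matrices of rank less than $m$ form a variety of
codimension $n-m+1$. Our arguments are elementary, but they need this
codimension to be at least $2$.
\item Theorem~\ref{thm:clique} does show that no improvement of
\eqref{eqn:upper} for square matrices can come from looking at only $n-1$
of the columns.
\end{itemize}

The proof of Theorem~\ref{thm:clique} is constructive, but the entries it
produces may have exponentially many digits. At the cost of a vanishing
proportion of the columns, they can be made much smaller.

\begin{thm}\label{thm:small}
Let $n$, $r$ be integers with $2\sqrt n\le r<n$. For $m=n-r$, the matrices
$A_1,\dotsc,A_n$ of Theorem~\ref{thm:clique} may be chosen with entries of
$O(n^2+n\cdot 6^{n/r})$ bits. A randomized algorithm, running in time
polynomial in $n$ and $6^{n/r}$, outputs such matrices with probability at
least $1-2^{-r}$.
\end{thm}

For instance, taking $r=\lceil n/\log_6n\rceil$ with $n$ large, we obtain
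in polynomial time a clique of the optimal size $2^n$ with
$m=n-O(n/\log n)$ and entries of $O(n^2)$ bits.

\bigskip

Exceptional cliques belong to the simplest case of a problem in secret
sharing. Let $1\le t<N$. A \textbf{black-box $(t,N)$-scheme} with secret
length $k$ and share length $n$ consists of integer matrices
$E_1,\dotsc,E_N$, each with $n$ rows and $k+e$ columns for some $e\ge 0$.
Given a finite abelian group $G$ and a secret $s\in G^k$, one draws
$\rho\in G^e$ uniformly at random and hands the share $E_i(s,\rho)\in G^n$
to the $i$-th player. Two properties are required.
\begin{itemize}
\item For every $G$, the joint distribution of any $t$ shares is
independent of $s$.
\item For any $t+1$ players there is an integer matrix, independent of
$G$, which maps their shares to $s$.
\end{itemize}
Desmedt and Frankel \cite{DF} used cyclotomic units to build such schemes,
with share length of order $N$. For $k=1$, Cramer and Fehr \cite{CF}
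lowered the share length to $\log_2N+O(1)$, and Cramer, Fehr and Stam
\cite{CFS} to $\lceil\log_2N\rceil$. Cramer and Xing \cite{CX} obtain
shares of bounded length by allowing a gap between the thresholds for
privacy and for reconstruction. Bartoli and Cascudo \cite{BC} study longer
secrets when $t=1$. We show that, for every threshold, shares of length
$\lceil\log_2N\rceil$ can carry a secret that is only one element shorter
than they are.

\begin{thm}\label{thm:sharing}
Let $1\le t<N$ and $k\ge1$. There is a black-box $(t,N)$-scheme with secret
length $k$ and share length
\[
	\max\{\,k+1,\ \lceil\log_2N\rceil\,\}.
\]
It can be computed deterministically in time polynomial in $N$ and $k$.
If $t\le N-2$, then this share length exceeds the least possible one by at
most $1$.
\end{thm}

\bigskip

Finally we relax the condition of full rank. For $1\le d\le m\le n$, let
$\omega_d(m,n)$ be the largest size of a subset of $\Mat_{n\times m}(\Z)$
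in which the difference of any two distinct members has rank at least $d$
modulo every prime. Thus $\omega_m(m,n)=\omega(m,n)$. The corresponding
problem over a single finite field was solved by Delsarte \cite{Delsarte}.
The answer over $\Z$ turns out to be his answer over $\F_2$.

\begin{thm}\label{thm:rank}
Let $1\le d\le m\le n$ with $d<n$. Then
$\omega_d(m,n)=2^{\,n(m-d+1)}$.
\end{thm}

\bigskip

Two earlier ideas underlie the proofs. The first is that a subscheme of
codimension at least $2$ in affine space can be avoided modulo all primes
at once, provided it can be avoided modulo each of them. This is familiar
from the sieve of Ekedahl \cite{Ekedahl} and Poonen \cite{Poonen}; we
prove directly the forms of it that we need. The second is the notion of a
primitive set, due to Cramer, Fehr and Stam \cite{CFS}. This is a subset
of an order $R$ of rank $n$ whose Vandermonde determinant $\Delta$ is
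divisible by no rational prime, so that $R/(p,\Delta)$ has dimension at
most $n-1$ over $\F_p$ for every $p$. We bring this dimension down from
$n-1$ to $1$, and we observe that each dimension saved gives one more
column.

Section~\ref{sec:orders} constructs the required orders, and
Section~\ref{sec:cliques} deduces Theorem~\ref{thm:clique}. In
Section~\ref{sec:small} a random choice of order gives
Theorem~\ref{thm:small}. Theorems~\ref{thm:sharing} and~\ref{thm:rank} are
proved in Sections~\ref{sec:sharing} and~\ref{sec:rank}.

\section{Orders with cyclic quotients}\label{sec:orders}
Let $f\in\Z[X]$ be monic of degree $n$, and let $R=\Z[X]/(f)$. For a prime
$p$ and a polynomial $h\in\Z[X]$ we write $\overline h$ for the image of
$h$ in $\F_p[X]$, and we put
\[
	\nu_p(f,h)\;=\;\deg\gcd(\overline f,\overline h)
	\;=\;\dim_{\F_p}R/(p,h).
\]
We want to keep $\nu_p(f,h)$ small for all $p$ and for many $h$. Finitely
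many primes can be dealt with as follows.

\begin{lem}\label{lem:smallprimes}
Let $n$, $L\ge2$ be integers and let $M$ be the product of the primes
$p\le L$. There is a monic $g_0\in\Z[X]$ of degree $n$, with coefficients
in $[0,M)$, such that every monic $f\equiv g_0\pmod M$ of degree $n$ has
the following properties.
\begin{itemize}
\item[(a)] $f$ is irreducible over $\Q$.
\item[(b)] If $p\le L$, and $h$ is a product of monic integer polynomials
of degree less than $n$, then $\nu_p(f,h)=0$.
\end{itemize}
One can compute $g_0$ deterministically in time polynomial in $n$ and $L$.
\end{lem}
\begin{proof}
For each $p\le L$ choose a monic irreducible polynomial of degree $n$ over
$\F_p$. By a theorem of Shoup \cite{Shoup}, this can be done
deterministically in time polynomial in $n$ and $p$. The Chinese remainder
theorem combines these polynomials into $g_0$. Then $f$ is irreducible
modulo $2$, giving (a). For $p\le L$ the irreducible polynomial
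$\overline f$ divides no non-zero polynomial of smaller degree, giving (b).
\end{proof}

We shall also have to make a polynomial value coprime to a given integer
without factoring that integer.

\begin{lem}\label{lem:coprime}
Let $Q\in\Z[T]$, let $\ell\ge0$, and suppose that
$\gcd(Q(0),\dotsc,Q(\ell))=1$. For every positive integer $B$ there is an
integer $0\le w<B$ with $\gcd(Q(w),B)=1$. It can be found
deterministically in time polynomial in $\ell$, $\log B$ and the size
of~$Q$.
\end{lem}
\begin{proof}
Put $C_0=B$. For $j=0,\dotsc,\ell$ let $B_j$ be the largest divisor of
$C_j$ that is coprime to $Q(j)$, and let $C_{j+1}=C_j/B_j$. Explicitly,
\[
	C_{j+1}\;=\;\gcd\bigl(C_j,\,Q(j)^{1+\lfloor\log_2B\rfloor}\bigr).
\]
A prime factor of $C_{\ell+1}$ would divide every $Q(j)$, so
$C_{\ell+1}=1$. Hence $B=B_0B_1\cdots B_\ell$, and the factors are pairwise
coprime. Choose $w\equiv j\pmod{B_j}$ for all $j$. Then
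$Q(w)\equiv Q(j)\pmod{B_j}$, so $Q(w)$ is coprime to each $B_j$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $n\ge2$, and let $\cD\subset\Z[X]$ be a finite set of monic polynomials
of degree less than $n$. There is a monic irreducible $f\in\Z[X]$ of degree
$n$ such that
\begin{equation}\label{eqn:cyclic}
	\nu_p(f,\Delta)\;\le\;1
\end{equation}
for every prime $p$ and every product $\Delta$ of elements of $\cD$, with
repetitions allowed. Equivalently, the additive group of each
$\Z[X]/(f,\Delta)$ is cyclic. One can compute $f$ deterministically in time
polynomial in $n$ and the total size of~$\cD$.
\end{prop}
\begin{proof}
Let $D\in\Z[X]$ be the product of the distinct monic irreducible factors of
$X\prod_{\delta\in\cD}\delta$. Each of these factors has degree less than
$n$. Write $\ell=\deg D\ge1$, and let $\alpha_1,\dotsc,\alpha_\ell$ be the
roots of $D$; they are algebraic integers. Let $M$ and $g_0$ be given by
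Lemma~\ref{lem:smallprimes} with $L=\ell+1$. We shall take
\[
	f\;=\;g_0+MuX+Mw,
\]
choosing first the integer $u$ and then the integer $w$. As $n\ge2$, any
such $f$ is monic of degree $n$, and it is irreducible by
Lemma~\ref{lem:smallprimes}(a).

Put $g=g_0+MuX$ and
\[
	\Gamma(X,Y)\;=\;\frac{g(X)-g(Y)}{X-Y}
	\;=\;\frac{g_0(X)-g_0(Y)}{X-Y}+Mu\;\in\;\Z[X,Y].
\]
Each of the $\ell^2$ numbers $\Gamma(\alpha_i,\alpha_j)$, where $i=j$ is
allowed, vanishes for at most one value of $u$. We may therefore fix
$u\in\{0,1,\dotsc,\ell^2\}$ so that
\[
	B\;=\;\Bigl|\,\prod_{i=1}^{\ell}\prod_{j=1}^{\ell}
	\Gamma(\alpha_i,\alpha_j)\Bigr|
\]
is non-zero. The product is symmetric in the $\alpha_i$, so $B$ is a
positive integer. The point of the construction is that $B$ does not depend
on $w$.

Next consider
\[
	Q(T)\;=\;\prod_{i=1}^{\ell}\bigl(g(\alpha_i)+MT\bigr)\;\in\;\Z[T].
\]
If $p\mid M$, then $\overline g$ and $\overline D$ are coprime by
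Lemma~\ref{lem:smallprimes}(b), so $p$ does not divide $Q(0)=\Res(D,g)$.
If $p\nmid M$, then $\overline Q$ has degree exactly $\ell$ and $p>\ell$,
so $\overline Q$ cannot vanish at all of $0,1,\dotsc,\ell$. Thus
Lemma~\ref{lem:coprime} applies, and we fix $w$ with
\begin{equation}\label{eqn:coprime}
	\gcd(Q(w),B)\;=\;1.
\end{equation}

We now verify \eqref{eqn:cyclic}. Fix a prime $p$ and a homomorphism from
the ring of algebraic integers to $\overline{\F}_p$, again denoted by a
bar. Every root of $\overline\Delta$ is one of the $\overline\alpha_i$.
Suppose that $\nu_p(f,\Delta)\ge2$. Then
\[
	(X-\overline\alpha_i)(X-\overline\alpha_j)\ \big|\ \overline f
\]
for some $i$, $j$, which may be equal. In particular
$\overline f(\overline\alpha_j)=0$, and so $p$ divides
$Q(w)=\prod_k f(\alpha_k)$. Since $f-g$ is constant, we also have
\[
	\overline\Gamma(X,\overline\alpha_j)
	\;=\;\frac{\overline f(X)-\overline f(\overline\alpha_j)}
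	{X-\overline\alpha_j}
	\;=\;\frac{\overline f(X)}{X-\overline\alpha_j}.
\]
This vanishes at $X=\overline\alpha_i$, and so $p$ divides $B$. We have
contradicted \eqref{eqn:coprime}, and \eqref{eqn:cyclic} follows. The
equivalent formulation holds because a finitely generated abelian group $A$
is cyclic exactly when $\dim_{\F_p}A/pA\le1$ for all $p$.

It remains to bound the running time. The polynomial $D$ is a squarefree
part, and is found by one gcd computation. Moreover,
\[
	B=\bigl|\Res_X\bigl(D(X),\Res_Y(D(Y),\Gamma(X,Y))\bigr)\bigr|,
	\qquad Q(T)=\Res_X\bigl(D(X),g(X)+MT\bigr).
\]
These are determinants of polynomial size, and at most $\ell^2+1$ values of
$u$ are tried. The other steps are covered by
Lemmas~\ref{lem:smallprimes} and~\ref{lem:coprime}.
\end{proof}

\section{From orders to exceptional cliques}\label{sec:cliques}
Again let $f\in\Z[X]$ be monic of degree $n$ and let $R=\Z[X]/(f)$. For
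$1\le m\le n$ let $R_m\subseteq R$ be the subgroup with basis
$1,X,\dotsc,X^{m-1}$. Multiplication by $h\in\Z[X]$ defines a homomorphism
\[
	[h]_m\;:\;R_m\longrightarrow R,
\]
which we identify with its matrix in $\Mat_{n\times m}(\Z)$. The map
$h\mapsto[h]_m$ is additive.

\begin{lem}\label{lem:left}
The matrix $[h]_m$ has a left inverse over $\Z$ if and only if
$\nu_p(f,h)\le n-m$ for every prime $p$.
\end{lem}
\begin{proof}
By the Smith normal form, an integer matrix has a left inverse if and only
if it is injective modulo every prime. The kernel of $[h]_m$ modulo $p$
consists of the $a\in\F_p[X]$ of degree less than $m$ for which
$\overline f\mid a\overline h$. This divisibility says that $a$ is a
multiple of $\overline f/\gcd(\overline f,\overline h)$, a polynomial of
degree $n-\nu_p(f,h)$. So the kernel is zero precisely when
$n-\nu_p(f,h)\ge m$.
\end{proof}

We call a polynomial \textbf{binary} if its coefficients lie in $\{0,1\}$.
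Write $\cT_n$ for the set of monic polynomials of degree less than $n$ with
coefficients in $\{-1,0,1\}$. The difference of two distinct binary
polynomials of degree less than $n$ lies in $\pm\cT_n$.

\begin{lem}\label{lem:criterion}
Suppose that $\nu_p(f,\delta)\le n-m$ for all primes $p$ and all
$\delta\in\cT_n$. Put $A_i=[X^{i-1}]_m$ for $1\le i\le n$. Then the $2^n$
subset sums of $A_1,\dotsc,A_n$ are distinct and form an exceptional
clique.
\end{lem}
\begin{proof}
The subset sums are the matrices $[a]_m$ with $a$ binary of degree less
than $n$. If $a\ne b$ are two such polynomials, then
$[a]_m-[b]_m=\pm[\delta]_m$ for some $\delta\in\cT_n$. By
Lemma~\ref{lem:left} this matrix has a left inverse, and in particular it
is non-zero.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:clique}}
As $1\le m<n$, we have $n\ge2$. Apply Proposition~\ref{prop:cyclic} with
$\cD=\cT_n$. The resulting $f$ satisfies $\nu_p(f,\delta)\le1\le n-m$ for
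all $p$ and all $\delta\in\cT_n$. Lemma~\ref{lem:criterion} now supplies
the matrices $A_i$, and \eqref{eqn:upper} shows that their clique is as
large as possible. \qed

\medskip

\noindent\textbf{Remarks.}
\begin{itemize}
\item For $n=3$ and $m=2$ one can take $f=X^3-X-1$ in
Lemma~\ref{lem:criterion}. Indeed, the remainder of $f$ on division by
$X^2+aX+b$ is $(a^2-b-1)X+(ab-1)$, and its two coefficients are coprime for
all $a$, $b\in\{-1,0,1\}$.
\item For large $n$, a polynomial $f$ that works for $m=n-1$ is very
special: it has no quadratic divisor modulo any prime $p<2^{n/2}$.
Otherwise two of the $2^n$ binary polynomials would fall into the same one
of the $p^2$ residue classes modulo that divisor.
\end{itemize}

\section{Cliques with small entries}\label{sec:small}
Throughout this section $2\sqrt n\le r<n$; in particular $r\ge4$. Let
\[
	L\;=\;\lceil 4\cdot6^{n/r}\rceil,
\]
let $M$ and $g_0$ be given by Lemma~\ref{lem:smallprimes}, and put
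$H=4^nM$. We consider the random polynomial
\[
	f\;=\;g_0+M(c_0+c_1X+\dotsb+c_{n-1}X^{n-1}),
\]
where the $c_i$ are independent and uniform in $\{0,1,\dotsc,H-1\}$. Its
coefficients lie in $[0,MH)$. Say that a prime $p$ is \textbf{bad} if
$\nu_p(f,\delta)\ge r+1$ for some $\delta\in\cT_n$.

\begin{lem}\label{lem:range}
Every bad prime satisfies $L<p\le H^{r/2}$.
\end{lem}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:smallprimes}(b). Let
$\delta\in\cT_n$. As $f$ is irreducible and has larger degree than
$\delta$, the ring $\Z[X]/(f,\delta)$ is finite, of order
$\lvert\Res(\delta,f)\rvert$. Each complex root $\alpha$ of $\delta$ has
$\lvert\alpha\rvert<2$, whence
$\lvert f(\alpha)\rvert\le2^{n+1}MH\le H^2$. So the order of the ring is at
most $H^{2n}$. If $\nu_p(f,\delta)\ge r+1$, then this order is divisible by
$p^{r+1}$. Therefore $p\le H^{2n/r}\le H^{r/2}$, since $r^2\ge4n$.
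\end{proof}

\begin{lem}\label{lem:prob}
A given prime $p>L$ is bad with probability at most
\[
	\frac{6^n}{4}\left(\frac{2}{\min\{p,H\}}\right)^{r+1}.
\]
\end{lem}
\begin{proof}
The set $\cT_n$ has fewer than $3^n/2$ elements, and the reduction of each
has at most $2^{n-1}$ monic divisors in $\F_p[X]$. If $p$ is bad, then one
of these divisors has degree at least $r+1$ and divides $\overline f$.

Fix a polynomial $q\in\F_p[X]$ of degree at least $r+1$, and condition on
the $c_i$ with $i>r$. Distinct polynomials of degree at most $r$ are
incongruent modulo $q$, and $M$ is invertible modulo $p$. Hence
$q\mid\overline f$ for at most one value of $(c_0,\dotsc,c_r)$ modulo $p$.
Each $c_i$ lies in a given class modulo $p$ with probability at most
$1/p+1/H\le2/\min\{p,H\}$. Summing over the possible $q$ gives the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:small}}
By Lemma~\ref{lem:prob}, the probability that some prime in $(L,H]$ is bad
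is at most
\[
	\frac{6^n}{4}\sum_{j>L}\Bigl(\frac2j\Bigr)^{r+1}
	\;\le\;\frac{6^n}{4}\cdot\frac{2^{r+1}}{rL^{r}}
	\;\le\;2^{-r-1},
\]
because $L^r\ge4^r6^n$. The probability that some prime in $(H,H^{r/2}]$
is bad is at most
\[
	H^{r/2}\cdot\frac{6^n}{4}\Bigl(\frac2H\Bigr)^{r+1}
	\;=\;\frac{6^n}{2H}\Bigl(\frac4H\Bigr)^{r/2}
	\;\le\;\frac1{2H}\;\le\;2^{-r-1}.
\]
Here we used $r\ge4$ and $4/H\le2^{1-2n}\le2^{-3n/2}$, which give
$(4/H)^{r/2}\le8^{-n}$. By Lemma~\ref{lem:range} no other prime can be bad.
So with probability at least $1-2^{-r}$ there are no bad primes, and then
Lemma~\ref{lem:criterion} applies with $m=n-r$.

The entries of the $A_i$ are coefficients of the remainders of $X^j$ modulo
$f$, for $j<2n$. Each reduction step multiplies the largest absolute value
of a coefficient by at most $1+MH$, so the entries are bounded by
$(1+MH)^n$. Chebyshev's estimate $\log M=O(L)$ shows that they have
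$O(n^2+n\cdot6^{n/r})$ bits. Finally, Lemma~\ref{lem:smallprimes} lets us
compute $g_0$, and then $f$ and the $A_i$, in time polynomial in $n$
and~$L$. \qed

\section{Threshold schemes over arbitrary abelian groups}\label{sec:sharing}
We use Shamir's scheme \cite{Shamir} over an order, following \cite{CF} and
\cite{CFS}. In that setting interpolation recovers only a multiple
$\Delta s$ of the secret. Proposition~\ref{prop:cyclic} allows us to remove
the factor $\Delta$ for all $s$ in a subgroup of corank one.

\begin{lem}\label{lem:scheme}
Let $1\le t<N\le2^n$ and $1\le k<n$. There is a black-box $(t,N)$-scheme
with secret length $k$ and share length $n$, computable deterministically
in time polynomial in $N$ and $n$.
\end{lem}
\begin{proof}
Choose distinct binary polynomials $a_1,\dotsc,a_N$ of degree less than
$n$. Let $\cD$ consist of those differences $a_i-a_j$ that are monic, let
$f$ be given by Proposition~\ref{prop:cyclic}, and let $R=\Z[X]/(f)$. This
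is an integral domain in which the $a_i$ remain distinct.

Let $G$ be a finite abelian group. The basis $1,X,\dotsc,X^{n-1}$
identifies the $R$-module $R\otimes G$ with $G^n$, and its subgroup
$R_k\otimes G$ with $G^k$. To share $s\in R_k\otimes G$, draw
$\rho_0,\dotsc,\rho_{t-1}$ independently and uniformly from $R\otimes G$,
put
\[
	\Phi(Z)\;=\;\rho_0+\rho_1Z+\dotsb+\rho_{t-1}Z^{t-1}+sZ^t,
\]
and give $\Phi(a_i)\in R\otimes G$ to the $i$-th player. These shares are
described by integer matrices that do not depend on $G$ and can be computed
from $f$ in polynomial time.

Let $I$ be a set of $t$ players. The polynomial
\[
	\Phi(Z)-\prod_{i\in I}(Z-a_i)\cdot s
\]
has degree less than $t$. Its coefficient vector is a translate of
$(\rho_0,\dotsc,\rho_{t-1})$, and so is uniformly distributed for each
fixed $s$. It agrees with $\Phi$ at $a_i$ for all $i\in I$. Hence the
distribution of these $t$ shares is independent of $s$.

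Now let $I$ be a set of $t+1$ players, and put
\[
	\Delta\;=\;\prod_{\substack{i,j\in I\\ i<j}}(a_i-a_j),\qquad
	\lambda_i\;=\;\Delta\Big/\prod_{\substack{j\in I\\ j\ne i}}(a_i-a_j)
	\;\in\;R\qquad(i\in I).
\]
By Lagrange interpolation in the field of fractions of $R$, the sum
$\sum_{i\in I}\lambda_ia_i^j$ equals $0$ for $0\le j<t$ and equals $\Delta$
for $j=t$. Therefore
\[
	\sum_{i\in I}\lambda_i\Phi(a_i)\;=\;\Delta s\;=\;[\Delta]_k\,s.
\]
Up to sign, $\Delta$ is a product of elements of $\cD$. Thus
$\nu_p(f,\Delta)\le1\le n-k$ for every $p$, and by Lemma~\ref{lem:left} the
matrix $[\Delta]_k$ has a left inverse over $\Z$. Applying it recovers $s$.
The composite map from the shares to $s$ is an integer matrix independent
of~$G$.
\end{proof}

For the lower bound we need the following result. Its first inequality is
due to Kilian and Nisan, and its second to Bogdanov, Guo and Komargodski;
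see \cite{BGK} for both.

\begin{theorem}[Kilian and Nisan; Bogdanov, Guo and Komargodski]
Let $1\le t\le N-2$. Suppose that one bit is shared among $N$ players, with
shares in a set of size $q$, so that any $t$ shares are independent of the
bit and any $t+1$ shares determine it. Then $q\ge N-t+1$ and $q\ge t+2$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{thm:sharing}}
Lemma~\ref{lem:scheme}, with $n=\max\{k+1,\lceil\log_2N\rceil\}$, gives the
scheme and the algorithm.

Suppose that $t\le N-2$. Consider any black-box $(t,N)$-scheme with secret
length $k$ and share length $n'$, and take $G=\Z/2\Z$. Fix a possible value
for the first $t$ shares. It is compatible with each of the $2^k$ secrets,
and one further share determines the secret. Hence $n'\ge k$. Restricting
to two of the secrets and averaging the two inequalities above, we also
obtain $2^{n'}\ge(N+3)/2$, and so $n'+1\ge\lceil\log_2N\rceil$. Thus
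$n'+1\ge n$. \qed

\medskip

\noindent\textbf{Remark.}
If $t=1$, $N\ge3$ and $k<\lceil\log_2N\rceil$, then the inequality of
Kilian and Nisan reads $2^{n'}\ge N$. In this range the share length in
Theorem~\ref{thm:sharing} is exactly optimal.

\section{Rank-metric codes over \texorpdfstring{$\Z$}{Z}}\label{sec:rank}
Here we lift codes from finite fields without passing through an order. The
first lemma is a known consequence of the sieve in \cite{Ekedahl} and
\cite{Poonen}. We include a short proof.

\begin{lem}\label{lem:localglobal}
Let $F_1,\dotsc,F_s\in\Z[x_1,\dotsc,x_v]$, and suppose that their common
zero set $V\subset\C^v$ has codimension at least $2$. Suppose also that for
every prime $p$ there is a point of $\F_p^v$ at which the $F_i$ do not all
vanish. Then $\gcd(F_1(a),\dotsc,F_s(a))=1$ for some $a\in\Z^v$.
\end{lem}
\begin{proof}
We may assume that $F_1\ne0$. Let $\ell=\deg F_1$, and choose $b\in\Z^v$ at
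which the homogeneous part of $F_1$ of degree $\ell$ takes a value
$c\ne0$. Let $M$ be the product of the primes $p$ such that $p\mid c$ or
$p\le\ell$. By hypothesis there is a residue class in $(\Z/M\Z)^v$ on
which, for each $p\mid M$, the $F_i$ are not all divisible by $p$. The
integer points of this class are Zariski dense in $\C^v$, whereas $V+\C b$
has dimension less than $v$. So the class contains a point
$a_0\notin V+\C b$.

The polynomials $P_i(T)=F_i(a_0+TMb)$ have no common complex root. The
ideal they generate in $\Z[T]$ therefore contains an integer $B\ne0$, and
only primes dividing $B$ can divide all their values at an integer. If
$p\mid M$, then $p$ never divides all these values, by the choice of $a_0$.
If $p\nmid M$, then $P_1$ has degree $\ell<p$ and leading coefficient
$cM^\ell\not\equiv0\pmod p$, so it is non-zero at some point of $\F_p$. By
the Chinese remainder theorem there is an integer $w$ such that
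$p\nmid P_1(w)$ for all primes $p$ that divide $B$ but not $M$. The point
$a=a_0+wMb$ has the required property.
\end{proof}

\begin{lem}[Delsarte \cite{Delsarte}]\label{lem:Delsarte}
Let $1\le d\le m\le n$ and let $p$ be a prime. There are $p^{\,n(m-d+1)}$
matrices in $\Mat_{n\times m}(\F_p)$ whose pairwise differences have rank
at least $d$.
\end{lem}
\begin{proof}
Let $U\subseteq\F_{p^n}$ be an $\F_p$-subspace of dimension $m$. Consider
the $\F_p$-linear maps
\[
	U\longrightarrow\F_{p^n},\qquad
	x\longmapsto\sum_{i=0}^{m-d}c_ix^{p^i}\qquad(c_i\in\F_{p^n}).
\]
The difference of two of them, with distinct coefficient vectors, is given
by a non-zero polynomial of degree at most $p^{m-d}$. Its kernel thus has
dimension at most $m-d$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rank}}
Put $N=2^{\,n(m-d+1)}$. If two matrices agree modulo $2$ in their first
$m-d+1$ columns, then their difference has rank at most $d-1$ modulo $2$.
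Hence $\omega_d(m,n)\le N$.

For the reverse inequality, let $Y_1,\dotsc,Y_N$ be $n\times m$ matrices of
independent variables. Let $F_1,\dotsc,F_s$ be all the products obtained by
choosing one $d\times d$ minor of $Y_i-Y_j$ for each pair $i<j$. Over any
field, these products all vanish if and only if some $Y_i-Y_j$ has rank
less than $d$. The complex $n\times m$ matrices of rank less than $d$ form
a variety of codimension $(n-d+1)(m-d+1)$, which is at least $2$ because
$d<n$. The common zero set of the $F_i$ is a finite union of preimages of
this variety under surjective linear maps, so it has the same codimension.
For every prime $p$ we have $p^{\,n(m-d+1)}\ge N$, and so
Lemma~\ref{lem:Delsarte} gives a point over $\F_p$ at which the $F_i$ do
not all vanish. By Lemma~\ref{lem:localglobal} there are $N$ integer
matrices whose pairwise differences have rank at least $d$ modulo every
prime. \qed

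\end{document}
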